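\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\fc{\mathfrak{c}}
\DeclareMathOperator{\poly}{Poly}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Special curves of cubic polynomials]{An elementary classification of special curves of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Favre--Gauthier and Ghioca--Ye which lists the curves of cubic polynomials carrying infinitely many post-critically finite parameters. Its arithmetic part rests on the pigeonhole principle, and the remainder is classical function theory in one complex variable. It requires no equidistribution theorem, no Berkovich space, and neither McMullen's universality theorem nor the Medvedev--Scanlon classification.
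\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A polynomial is \emph{post-critically finite} (PCF) when each of its critical points is pre-periodic, and an irreducible curve of polynomials is \emph{special} when infinitely many of its members are PCF. The dynamical Andr\'e--Oort conjecture of Baker and DeMarco~\cite{BD} predicts that special curves come from relations between critical orbits. Baker and DeMarco proved this for families parameterized by the affine line. Arbitrary curves of cubic polynomials were treated by Favre and Gauthier~\cite{FG} and independently by Ghioca and Ye~\cite{GY}. Curves of polynomials of any degree followed in~\cite{FGbook}. Ji and Xie then settled the case of rational maps, first for curves~\cite{JX1} and recently in all dimensions~\cite{JX2}.

All these proofs go through the arithmetic equidistribution of points of small height. Our purpose is to obtain the complete cubic classification by elementary means. As in~\cite{FG}, let $\poly_3\simeq\C^2$ be the space of polynomials
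\[P_{c,a}(z):=\frac13z^3-\frac c2z^2+a^3,\]
with critical points $c_0:=0$ and $c_1:=c$. The following is the main theorem of~\cite{FG}.

\begin{Theorem}\label{tm:main}
Let $C\subset\poly_3$ be an irreducible complex algebraic curve. Then $C$ is special exactly in the following cases.
\begin{enumerate}
\item For some $i\in\{0,1\}$, $m>0$ and $k\ge0$, the identity $P_{c,a}^{m+k}(c_i)=P_{c,a}^k(c_i)$ holds on $C$.
\item For some $m,k\ge0$ with $(m,k)\ne(1,1)$, the identity $P_{c,a}^m(c_1)=P_{c,a}^k(c_0)$ holds on $C$.
\item $C=\{12a^3-c^3-6c=0\}$. This curve is the locus where $P_{c,a}$ has a non-trivial affine symmetry, which is then $z\mapsto c-z$.
\end{enumerate}
\end{Theorem}

We keep the plan devised by Baker and DeMarco, and change the way each step is carried out. Take a special curve on which no critical point is persistently pre-periodic. Write $x_n,y_n$ for the two critical orbits, viewed as functions on the curve, and $g_0,g_1$ for their escape rates.

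The first step is to show that $g_0$ and $g_1$ are proportional. In~\cite{FG,GY} one constructs semi-positive adelic metrics, applies the equidistribution theorem~\cite{Th,Yu}, and finishes with the universality of the Mandelbrot set~\cite{McM}. We use only that $2x_n$ and $2y_n$ take bounded algebraic integer values at PCF parameters. Siegel's lemma then produces two subharmonic functions lying below $H$ and $-H$ respectively, where $H$ is a suitable linear combination of $g_0$ and $g_1$. The maximum principle makes $H$ harmonic, and a parameter with a periodic critical point makes it zero.

The second step is to find a polynomial relation between $x_n$ and $y_n$. This requires that a certain constant attached to each branch at infinity be a root of unity. In~\cite{FG} this is done with B\"ottcher coordinates at all places, and the relation comes from Xie's algebraization theorem~\cite{Xie}. Here the same Siegel lemma shows that the constant is a root of a polynomial with coefficients $0,\pm1$, and the relation is explicit.

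The last step is to identify the relation. Both~\cite{FG} and~\cite{GY} use the classification of invariant curves~\cite{MS,Pa}, which rests on Ritt's theory. We may choose a parameter at which both critical points escape, and it is then enough to look at the critical values of the Green function.

\smallskip

Several ideas are borrowed. The auxiliary relation of Lemma~\ref{lem:aux} has the shape used to prove the quasi-equivalence of heights on a curve; see Habegger~\cite{Ha}. The remark that a small integral function must vanish on a Galois-stable set goes back to Fekete~\cite{Fe}, and small integral sections also underlie the equidistribution theorems themselves. Truncating powers of the B\"ottcher coordinate is an idea of~\cite{BD}. The reduction of an invariant curve to a polynomial parameterization is standard~\cite{MS,Pa}. Escape rates of pre-critical points are compared in~\cite[\S7]{FG}, and escaping critical points are exploited in a different way, through monodromy, in~\cite{Sc,Sa}. The material of \S\ref{sec:bottcher} and \S\ref{sec:branches} is known~\cite{BH,DF,Ep,FG,GY}, and we include its short proofs. We do not address the other theorems of~\cite{FG}, nor the version for points of small height in~\cite{GY}.

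\section{The Green function and the B\"ottcher coordinate}\label{sec:bottcher}

In this section we fix a normal form and collect the estimates needed later.

\subsection{Basics}
The substitution $z\mapsto\sqrt3z+c/2$ conjugates $P_{c,a}$ to
\begin{equation}\label{eq:normal}
f(z):=z^3-3\alpha^2z+\beta,\qquad \alpha=-\frac{c}{2\sqrt3},\quad \beta=\frac{12a^3-c^3-6c}{12\sqrt3},
\end{equation}
and $c_0,c_1$ correspond to $\alpha,-\alpha$. We work in the $(\alpha,\beta)$-plane until \S\ref{sec:final}. Set
\[x_n:=f^n(\alpha),\qquad y_n:=f^n(-\alpha),\qquad \rho:=\max\{1,|\alpha|,|\beta|^{1/3}\}.\]
Then $x_n,y_n\in\Z[\alpha,\beta]$, and
\begin{equation}\label{eq:values}
y_1-x_1=4\alpha^3,\qquad y_1+x_1=2\beta.
\end{equation}
For complex numbers with $|z|\ge3\rho$ we have
\begin{equation}\label{eq:escape}
|f(z)/z^3-1|\le4\rho^2/|z|^2<1/2,\quad\text{hence}\quad |f(z)|\ge4|z|.
\end{equation}

\begin{lemma}\label{lem:ultra}
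Let $\alpha,\beta$ lie in a field with a non-Archimedean absolute value. Then $|f(z)|=|z|^3$ for $|z|>\rho$. If both critical orbits are bounded, then $|x_n|,|y_n|\le\rho$ for all $n$, and $|2|\rho\le1$.
\end{lemma}

\begin{proof}
The first claim is the ultrametric inequality. It implies that bounded orbits stay in $\{|z|\le\rho\}$. Then~\eqref{eq:values} gives $|4|\rho^3\le\rho$.
\end{proof}

\begin{lemma}\label{lem:pcf}
If $(\alpha,\beta)\in\C^2$ is PCF, then all the $2x_n$ and $2y_n$ are algebraic integers of modulus at most $12$. In particular PCF parameters are algebraic and form a bounded set.
\end{lemma}

\begin{proof}
By~\eqref{eq:escape} we have $|x_n|,|y_n|<3\rho$. Then~\eqref{eq:values} gives $\rho^3\le3\rho$, so $3\rho<6$. By Lemma~\ref{lem:ultra}, $|2x_n|$ and $|2y_n|$ are at most $1$ for every non-Archimedean absolute value on $\Q(\alpha,\beta)$. This proves integrality: if $w$ is not an algebraic integer, then $|w|>1$ for some non-Archimedean absolute value on $\Q(w)$, and that absolute value extends to any larger field. Finally $\alpha=x_0$ and $2\beta=x_1+y_1$.
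\end{proof}

\subsection{Powers of the B\"ottcher coordinate}
Over $\C$, the function $\log^+|f(z)|-3\log^+|z|$ is bounded, locally uniformly in $(\alpha,\beta)$. Hence $3^{-n}\log^+|f^n(z)|$ converges locally uniformly to a continuous plurisubharmonic function $g\ge0$ of $(\alpha,\beta,z)$, the \emph{Green function}. It satisfies $g\circ f=3g$.

By~\eqref{eq:escape} the \emph{B\"ottcher coordinate}
\[\varphi(z):=z\prod_{n\ge0}\left(\frac{f^{n+1}(z)}{f^n(z)^3}\right)^{3^{-n-1}}\qquad\text{(principal branches)}\]
is holomorphic in $(\alpha,\beta,z)$ on $\{|z|>3\rho\}$. There it satisfies
\begin{equation}\label{eq:bott}
\varphi\circ f=\varphi^3,\qquad g=\log|\varphi|,\qquad \tfrac12\le|\varphi(z)/z|\le2,
\end{equation}
and $\varphi(z)/z\to1$ uniformly as $|z|/\rho\to\infty$. Thus $g(z)>0$ if and only if $z$ escapes to infinity, and $g$ is pluriharmonic where it is positive. The maximum principle gives
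\begin{equation}\label{eq:upper}
g(z)\le\log\max\{|z|,3\rho\}+\log2\qquad(z\in\C).
\end{equation}
We put $g_0:=g(\alpha)$ and $g_1:=g(-\alpha)$.

The $n$-th factor of the product is a series $1+O(z^{-2\cdot3^n})$ with coefficients in $\Q[\alpha,\beta]$. So all Laurent coefficients of $\varphi$ lie in $\Q[\alpha,\beta]$, and
\begin{equation}\label{eq:expand}
\varphi(z)=z-\frac{\alpha^2}{z}+\frac{\beta}{3z^2}+O(z^{-3}).
\end{equation}
For an integer $A\ge1$, let $F_A\in\Q[\alpha,\beta][z]$ be the polynomial part of $\varphi^A$. It is monic of degree $A$. By Cauchy's estimate on $|z|=4\rho$, the coefficient of $z^{-j}$ in $\varphi^A$ has modulus at most $(8\rho)^A(4\rho)^j$. Summing over $j\ge1$, we get
\begin{equation}\label{eq:faber}
|\varphi(z)^A-F_A(z)|\le(8\rho)^{A+1}/|z|\qquad\text{for }|z|\ge8\rho.
\end{equation}

\section{Curves of cubic polynomials}

Throughout this section $\Gamma$ is an irreducible curve in the $(\alpha,\beta)$-plane and $Y$ is its normalization. Thus $Y$ is a compact Riemann surface with finitely many points removed, called the \emph{branches at infinity}. Recall that a subharmonic function on $Y$ which is bounded above extends across these points, and is therefore constant.

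\subsection{Critical orbits along a curve}\label{sec:branches}
We count the pole order of a function as zero where it is holomorphic.

\begin{lemma}\label{lem:branch}
Let $\fc$ be a branch at infinity, with local coordinate $\tau$. There are rational numbers $\gamma_0(\fc),\gamma_1(\fc)\ge0$, not both zero, such that:
\begin{enumerate}
\item the pole orders of $x_n$ and $y_n$ at $\fc$ are $3^n\gamma_0(\fc)+O(1)$ and $3^n\gamma_1(\fc)+O(1)$;
\item $g_i/\log|\tau|^{-1}\to\gamma_i(\fc)$ as $\tau\to0$, for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha$ or $\beta$ has a pole at $\fc$, we have $\rho\asymp|\tau|^{-r}$ for some $r>0$. Apply Lemma~\ref{lem:ultra} to the absolute value $\exp(-\ord_\fc)$ on $\C(Y)$, for which $|2|=1$. It shows that some $x_n$ or $y_n$ has a pole of order greater than $r$, and that such an order is tripled by each further iteration.

If this happens for $(x_n)$, its pole order is $3^n\gamma_0$ for large $n$, with $\gamma_0>0$ rational. For one such $n$, \eqref{eq:bott} gives $3^ng_0=\log|x_n|+O(1)$ near $\fc$, which proves (2). Otherwise put $\gamma_0=0$. Then~\eqref{eq:upper} gives $\limsup g_0/\log|\tau|^{-1}\le3^{-n}r$ for every $n$. The same argument applies to $(y_n)$.
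\end{proof}

\begin{lemma}\label{lem:centers}
If $g_0$ (resp.\ $g_1$) is not constant on $Y$, then $\alpha$ (resp.\ $-\alpha$) is periodic at infinitely many points of $Y$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ is periodic at only finitely many points. Off a finite set, $Y$ is covered by discs on which $\alpha$ is never periodic and the equation $f(w)=\alpha$ has a holomorphic solution $w$. On such a disc $w-\alpha$ has no zero, and the functions $(x_n-\alpha)/(w-\alpha)$, $n\ge1$, omit $0$ and $1$. By Montel's theorem $(x_n)$ is normal, so it tends to infinity either at every point of the disc or at none. In both cases $g_0$ is harmonic there. Hence $-g_0\le0$ is harmonic off a finite set, and so is constant. The case of $-\alpha$ is symmetric.
\end{proof}

\subsection{Siegel's lemma on a special curve}\label{sec:siegel}
Assume now that $\Gamma$ is special. By Lemma~\ref{lem:pcf} it has infinitely many algebraic points, so it is defined over $\bar\Q$. Let $X$ be the union of its Galois conjugates, $\nu$ their number, and $S$ the set of PCF points of $X$. The set $S$ is bounded, Galois-stable and Zariski dense in $X$.

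Let $R$ be the ring of restrictions to $X$ of elements of $\Q[\alpha,\beta]$. As $X$ is defined and irreducible over $\Q$, this ring is a domain and $R\otimes\C=\C[X]$. Let $K$ be its fraction field. For $F\in R$, let $\deg F$ be the sum of the pole orders of $F$ at the branches at infinity of all components of $X$. We use three basic facts about curves.
\begin{itemize}
\item The components, being conjugate, contribute equally to $\deg F$.
\item If $\deg F>0$, then $[K:\Q(F)]=\deg F$.
\item The elements of $R$ whose poles are bounded by an effective divisor $D$ form a $\Q$-vector space of dimension at most $\deg D+\nu$.
\end{itemize}

Set $\|F\|:=\sup_S|F|$, and let $\cO\subset R$ be the subring of functions whose values on $S$ are algebraic integers. Lemma~\ref{lem:pcf} says that
\begin{equation}\label{eq:small}
2x_n,\,2y_n\in\cO,\qquad \|2x_n\|,\,\|2y_n\|\le12.
\end{equation}
In particular $2\alpha,4\beta\in\cO$, so $\cO$ spans $R$ over $\Q$. Moreover,
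\begin{equation}\label{eq:fekete}
\text{each non-zero $F\in\cO$ satisfies $|F(t)|\ge1$ for some $t\in S$.}
\end{equation}
Indeed some value of $F$ on $S$ is a non-zero algebraic integer. It has a conjugate of modulus at least $1$, which is again a value of $F$ on $S$.

\begin{lemma}\label{lem:siegel}
Let $W\subset R$ be a $\Q$-subspace of dimension at most $r$, and let $M\ge1$.
\begin{enumerate}
\item At most $(2M+1)^r$ elements of $W\cap\cO$ have norm $\le M$.
\item Any family of $\ell>r$ such elements satisfies a non-trivial linear relation with integer coefficients of modulus at most $(2\ell M)^{r/(\ell-r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real span of $W$ in the normed space of bounded functions on $S$ has dimension at most $r$. In that span, the open balls of radius $1/2$ around the elements in question are disjoint by~\eqref{eq:fekete}, and lie in a ball of radius $M+1/2$. Comparing volumes gives (1).

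Let $T$ be the integer part of $(2\ell M)^{r/(\ell-r)}$. Linear combinations of the family with coefficients in $\{0,\dots,T\}$ have norm at most $\ell MT$. Since
\[(T+1)^\ell>(2\ell M)^r(T+1)^r\ge(2\ell MT+1)^r,\]
two of them coincide by (1).
\end{proof}

\section{Green functions on a special curve}

We keep the notation of \S\ref{sec:siegel}. The goal of this section is the following result.

\begin{theorem}\label{tm:green}
Let $\Gamma$ be a special curve on which neither critical point is persistently pre-periodic. After replacing $\Gamma$ by a Galois conjugate, there are positive integers $A,B$ such that on $\Gamma$:
\begin{enumerate}
\item $Ag_0=Bg_1$;
\item $F_A(x_n)=F_B(y_n)$ for all large $n$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:branch} there are rational numbers $\delta_0,\delta_1\ge0$ with
\[\deg x_n=3^n\delta_0+O(1),\qquad \deg y_n=3^n\delta_1+O(1).\]
If $\delta_0=0$, the $x_n$ span a finite-dimensional space. By~\eqref{eq:small} and Lemma~\ref{lem:siegel}~(1) they then form a finite set, so $\alpha$ is persistently pre-periodic. Hence $\delta_0>0$, and likewise $\delta_1>0$. We may thus define on $X$ the continuous function
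\[H:=\frac{g_0}{\delta_0}-\frac{g_1}{\delta_1}.\]

\subsection{The function $H$ is harmonic}
We rely on the following lemma, proved at the end of this subsection.

\begin{lemma}\label{lem:aux}
There are sequences of non-zero elements $U_k,V_k\in\cO$ and of positive integers $n_k$ such that, uniformly on compact subsets of $X$,
\[u_k:=\frac{\log|U_k|}{n_k}\le H+o(1),\qquad v_k:=\frac{\log|V_k|}{n_k}\le-H+o(1).\]
\end{lemma}

We also recall the compactness theorem for subharmonic functions, \cite[Theorem~4.1.9]{Ho} read in charts. \emph{Let $(w_k)$ be subharmonic functions on a connected Riemann surface, locally uniformly bounded above. Suppose that $t_k\to t$ and $\liminf w_k(t_k)\ge0$. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $w$, and $w(t)\ge0$.}

By~\eqref{eq:fekete} applied to $U_kV_k$, there is $t_k\in S$ with $u_k(t_k)+v_k(t_k)\ge0$. Since $S$ is bounded and $H=0$ on $S$, both terms are at most $o(1)$. Hence both tend to $0$.

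After extraction, all the $t_k$ lie on one component of $X$, \emph{which we take as $\Gamma$ from now on}. Extracting again, they have lifts to $Y$ which converge to a point $t$. The compactness theorem provides subharmonic functions $u,v$ on $Y$ with
\[u\le H,\qquad v\le-H,\qquad u(t)\ge0,\qquad v(t)\ge0.\]
(The first two inequalities hold almost everywhere, hence everywhere by the sub-mean inequality.) The subharmonic function $u+v\le0$ vanishes at $t$, so it vanishes identically. This forces $u=H$ and $v=-H$. Both $H$ and $-H$ are subharmonic, so $H$ is harmonic on $Y$.

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
Fix a large $k$ and write $x:=2x_k$, $y:=2y_k$, $d:=\deg x$, $e:=\deg y$. Since $K$ is algebraic over $\Q(x)$, it is spanned over $\Q(x)$ by $R$, and so it has a basis $b_1,\dots,b_d$ contained in $\cO$. For a large integer $j$ put
\[N:=(k+1)je,\qquad m:=kjd,\qquad n:=kjde,\]
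and consider the functions
\[b_ix^s\quad\text{and}\quad y^mb_ix^s\qquad(1\le i\le d,\ 0\le s<N).\]
There are $\ell=2Nd=(2k+2)jde$ of them. They lie in $\cO$, have norm at most $M=O(12^{N+m})$, and span a space of dimension at most
\[r=Nd+me+O(1)=(2k+1)jde+O(1).\]
The implied constants here do not depend on $j$.

Lemma~\ref{lem:siegel}~(2) gives a non-trivial relation
\[y^mU=U',\]
where $U,U'$ are combinations of the $b_ix^s$ with integer coefficients of modulus at most $T:=(2\ell M)^{r/(\ell-r)}$. The $b_ix^s$ are linearly independent over $\Q$, so $U\ne0$. As $j\to\infty$ we have
\[\frac{\log T}{n}\longrightarrow\varepsilon_k:=(2k+1)\left(\frac{k+1}{kd}+\frac1e\right)\log12.\]

At every point of $X$,
\[|U|\max\{1,|y|\}^m=\max\{|U|,|U'|\}\le TN\max\{1,|x|\}^N\sum_i|b_i|.\]
Take logarithms and divide by $n$. For all large $j$ we obtain, on the compact set $X\cap\{\rho\le k\}$,
\begin{equation}\label{eq:aux}
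\frac{\log|U|}{n}\le\Big(1+\frac1k\Big)\frac{\log^+|2x_k|}{d}-\frac{\log^+|2y_k|}{e}+\varepsilon_k+\frac1k.
\end{equation}
Exchanging the roles of $x$ and $y$ does not change $n$, and gives a non-zero $V\in\cO$ satisfying the symmetric inequality. Choose $j$ large enough for both, and let $(U_k,V_k,n_k):=(U,V,n)$.

Now let $k\to\infty$. We have $d\sim3^k\delta_0$ and $e\sim3^k\delta_1$, so $\varepsilon_k=O(k3^{-k})$. The right-hand side of~\eqref{eq:aux} thus tends to $H$ uniformly on compact sets, and its counterpart for $V_k$ tends to $-H$.
\end{proof}

\subsection{The function $H$ vanishes}
We now prove Theorem~\ref{tm:green}~(1). Suppose that $H$ is not identically zero on $Y$, and put $G:=g_0+g_1$.

By Lemma~\ref{lem:branch}, the open set $\{G>0\}\subset Y$ contains a punctured disc around each branch at infinity. By the maximum principle none of its components is relatively compact. Each component therefore contains one of these discs, and there are finitely many components. Near a point of $\{G>0\}$ one of $g_0,g_1$ is positive, hence harmonic. Since $H$ is harmonic, so is the other.

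Let $t\in Y$ be a parameter at which $\alpha$ is periodic, say of period $p$. The attracting cycle persists near $t$ and attracts $\alpha$. So near $t$ we have $g_0=0$ and $x_{n+p}-x_n\to0$. If $g_1(t)=0$, then $H$ has a local maximum at $t$ with value $0$, and $H\equiv0$, contrary to our assumption. Hence $t$ lies in a component $\Omega$ of $\{G>0\}$.

The function $g_0$ is harmonic on $\Omega$ and zero near $t$, so it is zero on $\Omega$. Thus $|x_n|<3\rho$ on $\Omega$, and Vitali's theorem gives $x_{n+p}-x_n\to0$ throughout $\Omega$. At any point of $\Omega$ where $\alpha$ is periodic this sequence is periodic, so $x_p=x_0$ there. That equation has finitely many solutions on $Y$, because $\alpha$ is not persistently periodic.

It follows that $\alpha$ is periodic at only finitely many points of $Y$. But $\delta_0>0$, so $\gamma_0(\fc)>0$ for some branch $\fc$ of $Y$, and $g_0$ is not constant. This contradicts Lemma~\ref{lem:centers}. Therefore $H\equiv0$, and (1) holds for the coprime positive integers $A,B$ with $A/B=\delta_1/\delta_0$.

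\subsection{The critical orbits satisfy a polynomial relation}
We turn to Theorem~\ref{tm:green}~(2). Fix a branch at infinity $\fc$ of $Y$. By (1) and Lemma~\ref{lem:branch} we have $A\gamma_0(\fc)=B\gamma_1(\fc)$, so both numbers are positive. For $q$ large, $|x_q|/\rho$ and $|y_q|/\rho$ tend to infinity at $\fc$. Hence
\[\xi:=\varphi(x_q)\qquad\text{and}\qquad\eta:=\varphi(y_q)\]
are meromorphic near $\fc$, with a pole at $\fc$. By~\eqref{eq:bott} and (1), the function $\xi^A/\eta^B$ has modulus $1$. It is therefore a constant $\kappa$.

\begin{lemma}\label{lem:root}
The number $\kappa$ is a root of unity.
\end{lemma}

Granting this, multiply $A$ and $B$ by a common multiple of the orders of these roots of unity, one for each branch. For all large $n$ we then have $\varphi(x_n)^A=\varphi(y_n)^B$ near every branch, and~\eqref{eq:faber} gives
\[|F_A(x_n)-F_B(y_n)|\le\frac{(8\rho)^{A+1}}{|x_n|}+\frac{(8\rho)^{B+1}}{|y_n|}.\]
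The pole orders of $x_n$ and $y_n$ tend to infinity with $n$. So for each large $n$, the holomorphic function $F_A(x_n)-F_B(y_n)$ on $Y$ tends to $0$ at every branch at infinity. It vanishes identically, and Theorem~\ref{tm:green} follows.

\begin{proof}[Proof of Lemma~\ref{lem:root}]
For subsets $I,J\subset\{0,\dots,n-1\}$ put
\[\Pi_{I,J}:=4^n\prod_{i\in I}x_{q+i}\prod_{j\in J}y_{q+j}.\]
By~\eqref{eq:small}, these $\ell=4^n$ functions lie in $\cO$ and have norm at most $M=144^n$. They span a space of dimension $r=O(3^n)$. Thus
\[(2\ell M)^{r/(\ell-r)}=\exp O\big(n(3/4)^n\big)<2\]
for large $n$. Fix such an $n$. Lemma~\ref{lem:siegel}~(2) gives a non-trivial relation $\sum\epsilon_{I,J}\Pi_{I,J}=0$ with $\epsilon_{I,J}\in\{0,\pm1\}$.

At $\fc$ we have $x_{q+i}\sim\varphi(x_{q+i})=\xi^{3^i}$, and similarly $y_{q+j}\sim\eta^{3^j}$. Hence
\[\Pi_{I,J}\sim4^n\xi^\lambda\eta^\mu,\qquad\lambda:=\sum_{i\in I}3^i,\quad\mu:=\sum_{j\in J}3^j,\]
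and $(\lambda,\mu)$ determines $(I,J)$. The pole order of $\xi^\lambda\eta^\mu$ is proportional to $B\lambda+A\mu$. Since $A$ and $B$ are coprime, the terms of highest pole order in the relation have exponents $(\lambda_0+sA,\mu_0-sB)$, for some $\lambda_0,\mu_0$ and distinct integers $s\ge0$. Dividing by $4^n\xi^{\lambda_0}\eta^{\mu_0}$ and passing to the limit at $\fc$, we find
\[\sum_s\pm\kappa^s=0.\]
So $\kappa$ is an algebraic integer whose conjugates all have modulus less than $2$.

Replacing $q$ by $q+k$ replaces $\kappa$ by $\kappa^{3^k}$, so the same bound holds for the conjugates of every $\kappa^{3^k}$. The conjugates of $\kappa$ therefore have modulus at most $1$. As $\kappa\neq0$, Kronecker's theorem concludes the proof.
\end{proof}

\section{Related escaping critical orbits collide or are symmetric}

This section concerns a single complex polynomial $f$ of the form~\eqref{eq:normal}.

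\begin{theorem}\label{tm:single}
Suppose that both critical points of $f$ escape, and that some algebraic curve in $\C^2$ contains $(x_n,y_n)$ for all large $n$. Then $\beta=0$, or $x_k=y_m$ for some $k,m\ge0$.
\end{theorem}

If $\alpha=0$ then $x_0=y_0$. We therefore assume $\alpha\beta\ne0$ and look for a collision.

\subsection{An invariant curve parameterized by polynomials}
Say the given curve has $s$ irreducible components. Among any $s+1$ consecutive points $(x_n,y_n)$ with $n$ large, two lie on the same component. So there are a component $Z$ and an integer $p\ge1$ such that $Z$ contains both $(x_n,y_n)$ and $(x_{n+p},y_{n+p})$ for infinitely many $n$. Since $x_n,y_n\to\infty$, the map $(f^p,f^p)$ sends $Z$ into itself, and neither coordinate is constant on $Z$.

Let $\hat Z$ be the smooth projective model of $Z$, with coordinate functions $\pi_0,\pi_1$. We get a map $h\colon\hat Z\to\hat Z$ such that
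\begin{equation}\label{eq:semi}
\pi_i\circ h=f^p\circ\pi_i\qquad(i=0,1).
\end{equation}
Its degree is $D:=3^p$. The set $E$ of points where $\pi_0$ or $\pi_1$ has a pole is finite and non-empty, and $h^{-1}(E)=E$. So $h$ permutes $E$ and has local degree $D$ at each of its points. By the Riemann--Hurwitz formula, $h$ has $(D-1)\chi(\hat Z)$ critical points counted with multiplicity. Hence $\hat Z$ is a sphere and $\#E\le2$.

If $\#E=2$, then $h$ has no critical point outside $E$. Pick $w$ with $\pi_0(w)=\alpha$. For $n\ge1$ the map $\pi_0\circ h^n=f^{pn}\circ\pi_0$ is ramified at $w$, while $h^n$ is not. So all the $x_{pn}$ are critical values of $\pi_0$, which is absurd.

Thus $E$ is a single point. Placing it at infinity, we may regard $h,\pi_0,\pi_1$ as polynomials. Let $e_i:=\deg\pi_i$.

\subsection{The ratio of the degrees is a power of three}
Let $g_h:=\lim D^{-n}\log^+|h^n|$ be the Green function of $h$. Since $\log^+|\pi_i(w)|-e_i\log^+|w|$ is bounded, \eqref{eq:semi} implies
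\begin{equation}\label{eq:pull}
g\circ\pi_i=e_i\,g_h\qquad(i=0,1).
\end{equation}
We compare the critical values of these functions on the set where they are positive, hence harmonic.

The function $g$ has no critical point near infinity, and $g\circ f^n=3^ng$. Its critical points in $\{g>0\}$ are therefore $\pm\alpha$ and their iterated preimages. So its positive critical values are the numbers $3^{-j}g_0$ and $3^{-j}g_1$ with $j\ge0$. Those of $g\circ\pi_i$ are the same numbers, together with finitely many others coming from the critical points of $\pi_i$.

Let $\Sigma$ be the set of classes of $g_0$ and $g_1$ in the group $\R_+^*/3^\Z$. For either $i$, these are exactly the classes which contain infinitely many critical values of $g\circ\pi_i$. By~\eqref{eq:pull}, multiplication by $e_0/e_1$ permutes $\Sigma$. As $\Sigma$ has one or two elements, $(e_0/e_1)^2\in3^\Z$. Since $e_0/e_1$ is rational, it follows that $e_0/e_1\in3^\Z$.

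\subsection{The orbits collide}
Choose $k,m\ge0$ with $3^ke_0=3^me_1$, and put $Q_0:=f^k\circ\pi_0$ and $Q_1:=f^m\circ\pi_1$. By~\eqref{eq:pull} we have $g\circ Q_0=g\circ Q_1$. So near infinity
\[\varphi\circ Q_0=\zeta\cdot\varphi\circ Q_1\]
for some constant $\zeta$ of modulus $1$. By~\eqref{eq:expand} the polynomial $Q_0-\zeta Q_1$ tends to $0$ at infinity, so $Q_0=\zeta Q_1$. Consequently $\varphi(\zeta z)=\zeta\varphi(z)$ for large $z$. Comparing the coefficients of $z^{-1}$ and $z^{-2}$, and using $\alpha\beta\ne0$, we get $\zeta^2=\zeta^3=1$.

Hence $\zeta=1$ and $Q_0=Q_1$. Evaluating at a point above some $(x_n,y_n)\in Z$ gives $x_{n+k}=y_{n+m}$. This proves Theorem~\ref{tm:single}.

\section{The classification}\label{sec:final}

We can now prove Theorem~\ref{tm:main}. The map $(c,a)\mapsto(\alpha,\beta)$ of~\eqref{eq:normal} is finite. It sends $C$ onto an irreducible curve $\Gamma$, which is special if and only if $C$ is.

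Comparing the terms in $z^3$ and $z^2$ shows that an affine map commuting with $f$ is $z\mapsto\pm z$. The map $z\mapsto-z$ commutes with $f$ exactly when $\beta=0$, and it corresponds to the symmetry $z\mapsto c-z$ of $P_{c,a}$. The polynomial $12a^3-c^3-6c$ is irreducible by Eisenstein's criterion at $c$. This justifies the description in case (3), and shows that this case means $\beta=0$ on $\Gamma$. By~\eqref{eq:values} the identity $x_1=y_1$ is equivalent to $x_0=y_0$. So case (2) simply means that $x_k=y_m$ on $\Gamma$ for some $k,m\ge0$.

\subsection{The listed curves are special}
Suppose one of the three cases holds. By Lemma~\ref{lem:branch}, some $g_i$ is not constant on $\Gamma$. By Lemma~\ref{lem:centers}, the corresponding critical point is periodic at infinitely many parameters. In case (1) the persistently pre-periodic critical point must be the other one, since $g_i\not\equiv0$. In cases (2) and (3), one critical point is pre-periodic whenever the other is. In each case these parameters are PCF.

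\subsection{Every special curve is listed}
Suppose $\Gamma$ is special and case (1) fails. The identities we seek have rational coefficients, so we may replace $\Gamma$ by the conjugate given by Theorem~\ref{tm:green}. By part (1) of that theorem and Lemma~\ref{lem:branch}, both critical points escape on a non-empty open subset of $\Gamma$. At each parameter of this set, part (2) allows us to apply Theorem~\ref{tm:single} to the curve $\{F_A(x)=F_B(y)\}$.

Thus uncountably many points of $\Gamma$ are zeros of one of the countably many functions $\beta$ and $x_k-y_m$. One of these functions has infinitely many zeros, so it vanishes on $\Gamma$. We are in case (2) or (3), and Theorem~\ref{tm:main} is proved. \qed

\end{document}
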